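\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\cost}{\mathbf{cost}}
\newcommand{\opt}{\textsc{Opt}}
\newcommand{\tri}[1]{\langle #1\rangle}

\title{Learning in Games: A Short Proof of Fast Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Foster, Li, Lykouris, Sridharan and Tardos \cite{FLL} proved that learners with \emph{low approximate regret} reach approximately optimal social cost in smooth games at rate $O(n/T)$, in expectation and with high probability. We give a short, self-contained proof of this theorem. Both guarantees come from one sequence of mean-zero differences, which we add to get the first and multiply to get the second. The only tools are Markov's inequality and the bound $\ln u\ge 1-1/u$. There is no martingale Bernstein inequality, variance estimate or union bound. The argument also improves the constants and replaces the confidence term $\log(n\log_2(T)/\delta)$ by $\log(1/\delta)$.
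\end{abstract}

\section{Introduction}

Suppose that $n$ players meet in the same game for $T$ rounds, and that each uses a learning algorithm to keep her own cost low. If the game is \emph{smooth} \cite{Rou} and the algorithms have vanishing regret, then the average social cost is eventually within a factor $\lambda/(1-\mu)$ of the optimum, where $\lambda$ and $\mu$ are the smoothness parameters. Worst-case regret bounds give an error of order $1/\sqrt{T}$ after $T$ rounds.

A line of work on zero-sum games \cite{DDK,RS} and then on general smooth games \cite{SALS} reduced this error to order $1/T$, for players who are told their expected costs under the opponents' mixed strategies. Foster et al.\ \cite{FLL} showed that seeing the costs under the opponents' \emph{sampled} actions is enough, if one accepts a slightly larger approximation factor. Their theorem covers every algorithm with Low Approximate Regret, including Hedge \cite{FS}, and it holds both in expectation and with high probability.

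The bound in expectation takes a few lines. Almost all of the work in \cite{FLL} goes into the high-probability bound, which is obtained player by player from a refinement of Freedman's inequality \cite{Fre,BDH}. We show that this half also takes a few lines:
\begin{itemize}
\setlength{\itemsep}{0pt}
\item We treat all players at once, starting from the same two facts that give the bound in expectation.
\item We use no concentration result other than Markov's inequality.
\item We get smaller constants, and a confidence term that depends on neither $n$ nor $T$.
\end{itemize}

The idea is as follows. The regret guarantees control the total cost $Y_t$ of the players' mixed actions in round $t$, whereas we care about the realized social cost $X_t$. Given the past, $X_t-Y_t$ has mean zero. A gambler who repeatedly stakes a small fraction of her wealth on this difference is therefore playing a fair game, and is unlikely to become rich. But she does become rich if $\sum_t X_t$ is noticeably more than a small multiplicative margin above $\sum_t Y_t$.

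Deriving tail bounds from a gambler's wealth is an old idea. It goes back to Ville \cite{Vil} and is developed in \cite{SV,WSR}. Elementary lower bounds on the logarithm of such a product appear in \cite{CMS,FGL}. Our contribution is to bet on the aggregate difference $X_t-Y_t$, and to bound the logarithm linearly in $X_t$ and $Y_t$, so that no second moment ever appears.

Section~\ref{sec:model} recalls the model. Section~\ref{sec:full} contains the whole proof of the theorem and compares it with earlier arguments. The appendix concerns only an example, a corollary and the sharpness of the statement.

\section{Repeated Games and Learning Dynamics}\label{sec:model}

We use the model of \cite{FLL}. Player $i\in\{1,\dots,n\}$ has a set $S_i$ of $d$ actions, and pays $\cost_i(s)\in[0,1]$ when the action profile is $s$. In round $t$ she chooses a distribution $w_i^t\in\Delta(S_i)$ based on the past. The players then draw their actions $s_i^t\sim w_i^t$ independently, and player $i$ sees the vector $c_i^t$ with entries $c_{i,x}^t=\cost_i(x,s_{-i}^t)$. We write $\E_t$ for expectation conditioned on everything that precedes the draws of round $t$, including the distributions $w_i^t$.

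\paragraph{Learning Dynamics}
The only assumption on the learners is the following.

\begin{definition}[Low Approximate Regret \cite{FLL}]
An algorithm has \emph{Low Approximate Regret} with parameters $\eps\in(0,1)$ and $A=A(d,T)>0$ if, on every sequence of cost vectors in $[0,1]^d$ and for every $f\in\Delta(S_i)$,
\begin{equation}\label{eq:lar}
(1-\eps)\sum_{t=1}^T\tri{w_i^t,c_i^t}\le\sum_{t=1}^T\tri{f,c_i^t}+\frac{A}{\eps}.
\end{equation}
It has \emph{Strong} Low Approximate Regret if \eqref{eq:lar} holds for all $\eps$ with the same $A$.
\end{definition}

\paragraph{Smooth Games}
Let $C(s)=\sum_i\cost_i(s)$ be the social cost, and let $\opt=\min_s C(s)$.

\begin{definition}[Smooth game \cite{Rou}]
Let $\lambda>0$ and $0\le\mu<1$. The game is \emph{$(\lambda,\mu)$-smooth} if every two profiles $s,s^*$ satisfy
\begin{equation}\label{eq:smooth}
\sum_i\cost_i(s_i^*,s_{-i})\le\lambda\, C(s^*)+\mu\, C(s).
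\end{equation}
\end{definition}

\section{Learning in Games with Full Information Feedback}\label{sec:full}

Throughout this section the game is $(\lambda,\mu)$-smooth, and every player satisfies \eqref{eq:lar} with parameters $\eps$ and $A$. Put
\[
X_t=C(s^t),\qquad Y_t=\sum_i\tri{w_i^t,c_i^t},\qquad X=\sum_{t=1}^TX_t,\qquad Y=\sum_{t=1}^TY_t .
\]
Both $X_t$ and $Y_t$ lie in $[0,n]$. We need two facts about them.

First, given the past and $s_{-i}^t$, the action $s_i^t$ still has distribution $w_i^t$, so $\cost_i(s^t)$ has conditional mean $\tri{w_i^t,c_i^t}$. Averaging over $s_{-i}^t$ and summing over $i$ gives
\begin{equation}\label{eq:fair}
\E_t[X_t-Y_t]=0.
\end{equation}
Second, let $s^*$ be an optimal profile. Sum \eqref{eq:lar} over the players, with $f$ the point mass on $s_i^*$, and apply \eqref{eq:smooth} in each round. On every outcome of the play,\footnote{If player $i$ has her own parameters $\eps_i$ and $A_i$, then \eqref{eq:path} holds with $\max_i\eps_i$ on the left and with $\sum_iA_i/\eps_i$ in place of $nA/\eps$. The proofs of Propositions~\ref{prop:exp} and \ref{prop:hp} are otherwise unchanged.}
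\begin{equation}\label{eq:path}
(1-\eps)Y\le\sum_t\sum_i\cost_i(s_i^*,s_{-i}^t)+\frac{nA}{\eps}\le\lambda T\,\opt+\mu X+\frac{nA}{\eps}.
\end{equation}

Adding the differences in \eqref{eq:fair} gives the bound in expectation. This step, like \eqref{eq:path}, is the argument of \cite{FLL}, which in turn follows \cite{Rou}.

\begin{proposition}\label{prop:exp}
If $\eps<1-\mu$, then
\[
\frac1T\sum_t\E[C(s^t)]\le\frac{\lambda}{1-\mu-\eps}\opt+\frac nT\cdot\frac1{1-\mu-\eps}\cdot\frac A\eps .
\]
\end{proposition}
\begin{proof}
By \eqref{eq:fair}, $\E[Y]=\E[X]$. Take expectations in \eqref{eq:path} and solve for $\E[X]$.
\end{proof}

Betting on the same differences gives the bound with high probability.

\begin{proposition}\label{prop:hp}
Let $\eta\in(0,1/2)$, define $\gamma$ by $1-\gamma=(1-\eps)(1-2\eta)$, and suppose that $\gamma<1-\mu$. For every $\delta\in(0,1)$, with probability at least $1-\delta$,
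\[
\frac1T\sum_tC(s^t)\le\frac{\lambda}{1-\mu-\gamma}\opt+\frac nT\cdot\frac1{1-\mu-\gamma}\cdot\left[\frac A\eps+\frac{\ln(1/\delta)}{\eta}\right].
\]
\end{proposition}
\begin{proof}
Let $u_t=1+\frac\eta n(X_t-Y_t)$, which lies in $[1-\eta,1+\eta]$. By \eqref{eq:fair} we have $\E_t[u_t]=1$, so $\E[u_1\cdots u_T]=1$. By Markov's inequality, $u_1\cdots u_T\le1/\delta$ with probability at least $1-\delta$. On this event, $\ln u\ge(u-1)/u$ and $X_t,Y_t\ge0$ give
\[
\ln\frac1\delta\;\ge\;\sum_t\ln u_t\;\ge\;\frac\eta n\sum_t\frac{X_t-Y_t}{u_t}\;\ge\;\frac\eta n\left(\frac{X}{1+\eta}-\frac{Y}{1-\eta}\right).
\]
Multiplying by $(1-\eta)n/\eta$ and using $\frac{1-\eta}{1+\eta}\ge1-2\eta$, we get
\begin{equation}\label{eq:bet}
(1-2\eta)X\le Y+\frac{n\ln(1/\delta)}{\eta}.
\end{equation}
Multiply \eqref{eq:bet} by $1-\eps$, bound $(1-\eps)Y$ by \eqref{eq:path}, and solve for $X$.
\end{proof}

\paragraph{Main Result for Full Information Games}
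The theorem of \cite{FLL} is the case $A=O(\log d)$ of the following statement.

\begin{theorem}\label{thm:main}
Suppose that all players in a $(\lambda,\mu)$-smooth game have Low Approximate Regret with parameters $\eps$ and $A$, and let $\gamma=2\eps/(1+\eps)$. If $\eps<1-\mu$, then
\begin{equation}\label{eq:main-exp}
\frac1T\sum_t\E[C(s^t)]\le\frac{\lambda}{1-\mu-\eps}\opt+\frac nT\cdot\frac1{1-\mu-\eps}\cdot\frac A\eps .
\end{equation}
If $\gamma<1-\mu$, then for every $\delta\in(0,1)$, with probability at least $1-\delta$,
\begin{equation}\label{eq:main-hp}
\frac1T\sum_tC(s^t)\le\frac{\lambda}{1-\mu-\gamma}\opt+\frac nT\cdot\frac1{1-\mu-\gamma}\cdot\frac{2A+4\ln(1/\delta)}{\gamma}.
\end{equation}
\end{theorem}
\begin{proof}
The first bound is Proposition~\ref{prop:exp}. For the second, take $\eta=\gamma/4$ in Proposition~\ref{prop:hp}. Then $(1-\eps)(1-2\eta)=\frac{1-\eps}{1+\eps}=1-\gamma$, and $1/\eps\le2/\gamma$.
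\end{proof}

This completes the proof of the main result. Applying it with parameter $\eps/(2-\eps)$ makes $\gamma=\eps$. Hence, if $\eps<1-\mu$ and the players satisfy \eqref{eq:lar} with that smaller parameter, then with probability at least $1-\delta$,
\begin{equation}\label{eq:same}
\frac1T\sum_tC(s^t)\le\frac{\lambda}{1-\mu-\eps}\opt+\frac nT\cdot\frac1{1-\mu-\eps}\cdot\frac{2A+4\ln(1/\delta)}{\eps}.
\end{equation}
Standard algorithms meet this condition without any retuning.

\begin{example}\label{ex:hedge}
Hedge with learning rate $\eps$ satisfies \eqref{eq:lar} with $A=\ln d$ for every parameter in $[\eps/2,\eps]$ (Appendix~\ref{app:hedge}). It therefore achieves both \eqref{eq:main-exp} and \eqref{eq:same}.
\end{example}

We also recover the corollary of \cite{FLL} for the strong property. The proof is in Appendix~\ref{app:cor}.

\begin{corollary}\label{cor:strong}
Suppose that all players have Strong Low Approximate Regret. Then:
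\begin{enumerate}
\setlength{\itemsep}{0pt}
\item Inequality \eqref{eq:main-exp} holds for all $\eps\in(0,1-\mu)$. With probability at least $1-\delta$, so does \eqref{eq:same}, for all these $\eps$ at once.
\item Each player has average regret at most $2\sqrt{A/T}$ on any cost sequence.
\item With probability at least $1-\delta$, the empirical distribution of $s^1,\dots,s^T$ is a coarse correlated equilibrium up to additive error $2\sqrt{A/T}+3\sqrt{\ln(n/\delta)/T}$.
\end{enumerate}
\end{corollary}

\paragraph{Comparison with Foster et al.\ \cite{FLL}.}
Inequality \eqref{eq:main-exp} is their bound in expectation. The bound that they prove for the realized cost is \eqref{eq:main-hp}, with the same $\gamma$, but with
\[
4A+12\log(n\log_2(T)/\delta)\qquad\text{in place of}\qquad 2A+4\ln(1/\delta).
\]
Their final theorem restates this bound with $\E[C(s^t)]$ on the left and with $\eps$ in place of $\gamma$. Read literally, that restatement involves no randomness and follows from \eqref{eq:main-exp}. Read as a bound on the realized cost, it follows from \eqref{eq:same} for Hedge and for all algorithms with the strong property. For arbitrary algorithms, some increase from $\eps$ to $\gamma$ is necessary, as the next proposition shows (see Appendix~\ref{app:lower}). Proposition~\ref{prop:hp} allows this increase to be as small as one likes.

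\begin{proposition}\label{prop:lower}
For each $\eps\in(0,1)$ there are a $(1,0)$-smooth game and an algorithm satisfying \eqref{eq:lar} with $A=2$ such that, for all large $T$, with probability at least $1/10$,
\[
\frac1T\sum_tC(s^t)\ge\frac{\opt}{1-\eps}+\frac{\eps}{2\sqrt T}.
\]
\end{proposition}

The high-probability proof in \cite{FLL} has five steps. For each player it invokes the inequality of \cite{BDH}, which combines Freedman's inequality with a union bound over scales of the variance. It then bounds the conditional variance, removes a square root by AM--GM, and uses \eqref{eq:lar} a second time to control the variance term. It ends with a union bound over the players. None of these steps occurs above.

We know of no other published proof, but standard tools suggest two shortcuts. The linear form of Freedman's inequality (\cite{BLL}; see also \cite[Lemma A.3]{FR}) removes the scales and the square root, though it still needs a variance bound. Multiplicative Chernoff bounds for martingales (see \cite{KQ} and the references there) compare a sum with the sum of its conditional means. However, $Y_t$ depends on the draws of round $t$, so it is not the conditional mean of $X_t$ given the past. One therefore applies such a bound once per player, or once to $X$ and once to $Y$, and takes a union bound.

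Both shortcuts rest on a concentration theorem that is itself proved by estimating a moment generating function, building a supermartingale and applying Markov's inequality. In Proposition~\ref{prop:hp} the product has mean exactly one by \eqref{eq:fair}, and Markov's inequality is applied to it directly. Figure~\ref{fig:comparison} lists what each route needs.

\begin{figure}[h]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
Route & Inequality quoted & Variance bound & Union bound\\ \hline
\cite{FLL} & refined Freedman & yes & scales and players\\ \hline
First shortcut & linear Freedman & yes & players\\ \hline
Second shortcut & martingale Chernoff & no & players, or two tails\\ \hline
Proposition~\ref{prop:hp} & Markov & no & none\\ \hline
\end{tabular}
\caption{Ingredients of the high-probability bound.}
\label{fig:comparison}
\end{figure}

\appendix
\section*{APPENDIX}
\section{Supplementary Material for Section~\ref{sec:full}}

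\subsection{Hedge (Example~\ref{ex:hedge})}\label{app:hedge}

This is the standard potential argument \cite{FS}. We drop the player index. Hedge plays $w_x^t=\exp(-\eps\sum_{\tau<t}c_x^\tau)/W_t$, where $W_t$ is the normalizing sum. For $c\in[0,1]$ we have $e^{-\eps c}\le1-\eps(1-\eps/2)c$, so
\[
\frac{W_{t+1}}{W_t}=\sum_xw_x^te^{-\eps c_x^t}\le\exp\bigl(-\eps(1-\eps/2)\tri{w^t,c^t}\bigr).
\]
Also $W_1=d$, and $W_{T+1}\ge\exp(-\eps\min_x\sum_tc_x^t)$. Multiplying over $t$ and taking logarithms gives, for every distribution $f$,
\[
(1-\eps/2)\sum_t\tri{w^t,c^t}\le\sum_t\tri{f,c^t}+\frac{\ln d}{\eps}.
\]
This implies \eqref{eq:lar} with $A=\ln d$ for every parameter in $[\eps/2,\eps]$. That interval contains $\eps/(2-\eps)$. \qed

\subsection{Proof of Corollary~\ref{cor:strong}}\label{app:cor}

\emph{Part 1.} Theorem~\ref{thm:main} gives \eqref{eq:main-exp} and \eqref{eq:same} for each fixed $\eps$. The right side of \eqref{eq:same} is a nonrandom number $B(\eps)$. Choose $\eps_1,\eps_2,\dots$ so that $B(\eps_k)$ is nonincreasing and tends to $\inf_\eps B(\eps)$. The events $\{X/T\le B(\eps_k)\}$ are nested, and each has probability at least $1-\delta$. Hence so does their intersection, on which \eqref{eq:same} holds for every $\eps$.

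\emph{Part 2.} By \eqref{eq:lar}, the total regret is at most $\eps T+A/\eps$. Take $\eps=\sqrt{A/T}$. If this number is at least $1$, the claim is trivial.

\emph{Part 3.} The derivation of \eqref{eq:bet} used only \eqref{eq:fair} and the range $[0,n]$. It therefore applies to the pair $\cost_i(s^t)$ and $\tri{w_i^t,c_i^t}$, with range $[0,1]$. Use it with failure probability $\delta/n$ for each player. With probability at least $1-\delta$, for all $i$,
\[
\sum_t\cost_i(s^t)-\sum_t\tri{w_i^t,c_i^t}\le2\eta T+\frac{\ln(n/\delta)}{\eta}.
\]
For $\eta=\sqrt{\ln(n/\delta)/(2T)}$ the right side is at most $3\sqrt{T\ln(n/\delta)}$. (If this $\eta$ is at least $1/2$, the displayed inequality is trivial.) Together with Part 2, this bounds the average gain of any player from switching to any fixed action by the stated error. \qed

\subsection{Proof of Proposition~\ref{prop:lower}}\label{app:lower}

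Take one player with two actions and cost vector $c=\bigl(\frac{1-\eps}2,\frac{1+\eps}2\bigr)$. This game is $(1,0)$-smooth, and $\opt/(1-\eps)=1/2$. The algorithm plays uniformly as long as every cost vector it has seen equals $c$. After the first different vector, it starts a fresh run of Hedge with learning rate $\eps$.

We check \eqref{eq:lar} on an arbitrary cost sequence. In each round before the first different vector, $(1-\eps)\tri{w^t,c}=\frac{1-\eps}2\le\tri{f,c}$. The round with that vector costs at most $1\le1/\eps$. The remaining rounds contribute an additive term of at most $(\ln2)/\eps$, by Appendix~\ref{app:hedge}. So \eqref{eq:lar} holds with $A=2$.

In the game itself the algorithm never switches. The costs $C(s^t)$ are then independent and equal to $\frac12\pm\frac\eps2$ with equal probability. By the central limit theorem, the probability that their average is at least $\frac12+\frac{\eps}{2\sqrt T}$ tends to $\Pr[N(0,1)\ge1]>0.15$. \qed

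\end{document}
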